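\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\lev}{lev}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbU}{{\mathbb U}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}

\begin{document}

\title[Hankel operators in several variables]{Self-adjointness of Hankel operators in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

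\begin{abstract}
In one variable, a Hankel operator with a real square integrable kernel is always essentially self-adjoint. We determine what happens in $d$ variables. For finite $d$, the statement holds for all semibounded operators. For $2\le d<\infty$ it fails in general, and a bound $\norm{\varphi}_p\le M_p$ on the symbol restores it if and only if $\sum 1/M_p=\infty$. For $d=\infty$, that is, for Helson matrices, it fails even for positive operators.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Foreword}
An unbounded Hankel operator is given by a formula, and its spectral theory can begin only when we know that the formula singles out one self-adjoint operator. Yafaev \cite{Ya1,Ya3} started the systematic study of this question. In one variable it was answered by Berg and Szwarc \cite{BS}, G\'erard and Pushnitski \cite{GP1,GP2}, and Pushnitski and Treil \cite{PT}. This paper treats several variables. The answer turns out to be different in each of the cases $d=1$, $2\le d<\infty$ and $d=\infty$.

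\subsection{Discrete and continuous realisations}
Until Section~\ref{sec.helson} the number $d$ is finite. We work in two settings at once.

\emph{Discrete realisation:} $X=\bbZ_+^d$ with the counting measure, and $\calD$ is the space of finitely supported sequences. We put $\bbU=\{\abs z<1\}$ and $\widehat f(z)=\sum_n f(n)z^n$. The operator $\nabla$ multiplies $\widehat f$ by $\prod_j(1-z_j^2)$.

\emph{Continuous realisation:} $X=(0,\infty)^d$ with the Lebesgue measure, and $\calD=C^\infty_{\rm comp}(X)$. We put $\bbU=\{\Re z>0\}$, $\widehat f(z)=\int_X e^{-z\cdot t}f(t)\dd t$ and $\nabla=\partial_1\cdots\partial_d$.

In both cases $f\mapsto\widehat f$ identifies $L^2=L^2(X)$ with the Hardy space $H^2(\bbU^d)$. For a \emph{real} locally integrable kernel $h$ on $X$ and $f,g\in\calD$, let
\[
(\Gamma_hf)(t)=\int_X h(t+s)f(s)\dd s,\qquad
q_h[f,g]=\int_X(\Gamma_hf)(t)\overline{g(t)}\dd t,
\]
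and $q_h[f]=q_h[f,f]$. We use the same formulas for other $f,g$ when the integrals converge absolutely.

For $\tau>0$, in the continuous case we denote by $S_\tau$ the forward shift by $(\tau,\dots,\tau)$ and put $h_\tau(t)=h(t+(\tau,\dots,\tau))$. In the discrete case we put $S_\tau=I$ and $h_\tau=h$. For $n\in\bbZ_+^d$ let $C_n=(n+[0,1)^d)\cap X$. We say that $h$
\begin{itemize}
\item is \emph{bounded at infinity} if $\sup_n\int_{C_n}\abs{h_\tau}<\infty$ for all $\tau>0$;
\item \emph{vanishes at infinity} if, in addition, $\int_{C_n}\abs{h_\tau}\to0$ as $n\to\infty$;
\item is \emph{square integrable at infinity} if $h_\tau\in L^2$ for all $\tau>0$.
\end{itemize}
In the discrete case these conditions read $h\in\ell^\infty$, $h\in c_0$ and $h\in\ell^2$. Under the last one, $\Gamma_h$ is a symmetric operator on $\calD$. By Fubini, its adjoint is the \emph{maximal operator}, which acts by the same formula on $\{f\in L^2:\Gamma_hf\in L^2\}$.

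Positive forms come from measures. Let $J=\bbU\cap\bbR$ and let $\mu$ be a positive measure on $J^d$. We write
\begin{equation}
h_\mu(n)=\int x^n\dd\mu(x)\qquad\text{or}\qquad h_\mu(t)=\int e^{-t\cdot x}\dd\mu(x),
\label{a1}
\end{equation}
assuming that these integrals are finite on $X$. Then $h_\mu$ vanishes at infinity, and $q_{h_\mu}[f]=\int\abs{\widehat f}^2\dd\mu$ on $\calD$.

\subsection{One variable}
The known results can be summarised in two statements.

\begin{theorem}\cite{GP1,GP2,PT}\label{thm.old1}
Let $d=1$ and let $h$ be square integrable at infinity. Then $\Gamma_h$ is essentially self-adjoint on $\calD$.
\end{theorem}

\begin{theorem}\cite{Ya1,Ya3,BS,PT}\label{thm.old2}
Let $d=1$ and $h=h_\mu$. Then $q_h$ is closable, and its closure has the domain $\{f\in L^2:\widehat f\in L^2(\mu)\}$. The associated operator is essentially self-adjoint on $\nabla\calD$.
\end{theorem}

Gu, Li and Ma \cite{GLM} have extended the Hardy space form of Theorem~\ref{thm.old1} to symbols with values in finite matrices. In finitely many variables, work on Hankel operators has concentrated on boundedness and Schatten classes; see \cite{BP} and the references there. In infinitely many variables, positive forms were studied by Perfekt and Pushnitski \cite{PP}, and unbounded forms with a moment representation by Ma, Lu and Zu \cite{MLZ}. We know of no earlier result on essential self-adjointness for $d\ge2$.

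\subsection{Comparison with Schr\"odinger operators}
In \cite{GP1,PT}, Theorem~\ref{thm.old1} is compared with Kato's theorem \cite{Kato} on $-\Delta+V$ with $V\ge0$. But Theorem~\ref{thm.old1} needs no sign condition, whereas a Schr\"odinger operator does. For regular $V$ it is enough that the operator be bounded below \cite{Wi}. It is also enough that the negative part of $V$ grow at most quadratically, and the power two cannot be increased \cite[Chapter X]{RS}. We will see that Hankel operators follow this pattern when $2\le d<\infty$.

\section{Main results}

\subsection{Semibounded operators}
Throughout the paper, $N=d+1$ and $\calD_0=\nabla^N\calD$.

\begin{theorem}\label{thm.1}
Let $d<\infty$. In either realisation, let $h$ be bounded at infinity and let $q_h$ be bounded below on $\calD$.
\begin{enumerate}[\rm(i)]
\item $\Gamma_h$ maps $\calD_0$ into $L^2$ and is essentially self-adjoint on $\calD_0$. Denote its closure by $A$.
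\item If $h$ is square integrable at infinity, then $\Gamma_h$ is essentially self-adjoint on $\calD$, and $A$ is the maximal operator.
\item If $h$ vanishes at infinity, then $q_h$ is closable on $\calD$, and $A$ is the operator associated with the closure.
\item If $h=h_\mu$, then the closure of $q_h$ has the domain $\{f\in L^2:\widehat f\in L^2(\mu)\}$.
\end{enumerate}
\end{theorem}

For $d=1$ and $h=h_\mu$ this gives Theorem~\ref{thm.old2}, with $\nabla^2$ in place of $\nabla$. In parts (i)--(iii) no representing measure is available.

\subsection{Operators that are not semibounded}
In the discrete realisation, we call $\varphi\in L^2(\bbT^d)$ a \emph{symbol} of $h$ if its Fourier coefficients coincide with $h$ on $\bbZ_+^d$. We write $\norm\varphi_p$ for its $L^p$ norm with respect to the normalised Lebesgue measure.

\begin{theorem}\label{thm.2}
Let $d<\infty$ and $h=h_1+h_2$, where $h_1,h_2\in\ell^2(\bbZ_+^d)$ are real. Assume that $q_{h_1}$ is bounded below and that $h_2$ has a symbol $\varphi$ with
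\begin{equation}
\sum_{p=2}^\infty\frac1{\norm\varphi_p}=\infty.
\label{b1}
\end{equation}
Then $\Gamma_h$ is essentially self-adjoint on $\calD$.
\end{theorem}

For $d=1$ it is enough that $\norm\varphi_2$ be finite. Nevertheless, in all other finite dimensions condition \eqref{b1} is exact.

\begin{theorem}\label{thm.3}
Let $2\le d<\infty$.
\begin{enumerate}[\rm(i)]
\item Let $\{M_p\}_{p\ge2}$ be a positive non-decreasing sequence with $\sum1/M_p<\infty$. Then there is a real $h\in\ell^2(\bbZ_+^d)$, with a symbol satisfying $\norm\varphi_p\le M_p$ for all integers $p\ge2$, such that $\Gamma_h|_\calD$ has deficiency indices $(\infty,\infty)$.
\item There is a real, smooth, bounded kernel in $L^2((0,\infty)^d)$ for which the integral Hankel operator on $C^\infty_{\rm comp}((0,\infty)^d)$ has deficiency indices $(\infty,\infty)$.
\end{enumerate}
\end{theorem}

Thus, for $2\le d<\infty$, the bounds $\norm\varphi_p\le M_p$ guarantee essential self-adjointness if and only if $M_p$ satisfies the Denjoy--Carleman condition $\sum1/M_p=\infty$. For example, integrability of $\exp\abs\varphi$ is sufficient, and integrability of $\exp(\abs\varphi^\alpha)$ for all $\alpha<1$ is not.

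\subsection{Infinitely many variables}\label{sec.helson}
For $d=\infty$, let $X$ be the set of multi-indices with finitely many non-zero entries, so that $\ell^2(X)=H^2(\bbT^\infty)$. Prime factorisation identifies $X$ with the multiplicative semigroup of natural numbers. It turns Hankel matrices into \emph{Helson matrices} $\{\alpha(jk)\}_{j,k\ge1}$.

\begin{theorem}\label{thm.4}
There is a finite positive measure $\mu$, carried by countably many finitely supported points of $[0,1)^\infty$, with the following properties.
\begin{enumerate}[\rm(i)]
\item The moments $h=h_\mu$ belong to $\ell^2(X)$, so $\Gamma_h$ is a non-negative symmetric operator on $\calD$.
\item There is $f\in\ell^2(X)$ such that $\widehat f=0$ $\mu$-a.e.\ and $\Gamma_hf=0$, but $f$ is not in the domain of the closure of $q_h$.
\end{enumerate}
In particular, a positive semi-definite Helson matrix with square summable rows need not be essentially self-adjoint.
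\end{theorem}

So both (ii) and (iv) of Theorem~\ref{thm.1} break down for $d=\infty$.

\subsection{Summary}
The table answers the question whether $\Gamma_h$ is essentially self-adjoint on $\calD$ for real $h\in\ell^2$.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
& semibounded & general\\ \hline
$d=1$ & yes & yes\\
$2\le d<\infty$ & yes & yes under \eqref{b1}, which is exact\\
$d=\infty$ & not always, even if $\Gamma_h\ge0$ & not always\\ \hline
\end{tabular}
\end{center}
\medskip

We do not treat cones other than the orthant, nor conditions on the symbol for $d=\infty$.

\subsection{Main ideas of proof}
\emph{A lower bound implies an upper bound.} Berg and Szwarc \cite{BS} noticed that a positive Hankel matrix becomes bounded after one application of $\nabla$. Pushnitski and Treil \cite{PT} combined this with approximation by the shifts $S_\tau$, and we follow their scheme. The new step is to prove boundedness from a lower bound alone, with no measure at hand (Proposition~\ref{prp.reg}). We do it by an absorption argument of the kind used for Caccioppoli inequalities; compare \cite[Lemma 1.1]{GG}.

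\emph{A flow on a tree.} For $d=2$, a lacunary kernel that depends only on $n_1+n_2$ produces a weighted adjacency operator on a tree. A unit flow to infinity on this tree yields explicit elements of the maximal domain with non-zero boundary form. The mechanism resembles that of Berezanskii's non-self-adjoint Jacobi matrices \cite[Chapter VII]{Ber}.

\emph{Almost parallel kernels.} In high dimension, two reproducing kernels can be almost parallel while their norms differ by a large factor. After averaging over many copies, this lets us carry the value at the origin to infinity along the zero set of a function.

\subsection{The structure of the paper}
Section~\ref{sec.c} contains the regularity estimate. Theorems~\ref{thm.1}--\ref{thm.4} are proved in Sections~\ref{sec.d}--\ref{sec.g}, in this order. The last two sections are independent of the others and of each other.

\section{The regularity estimate}\label{sec.c}

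\subsection{Definitions}
For $m\in H^\infty(\bbU^d)$, let $T_m$ be the operator on $L^2$ that multiplies $\widehat f$ by $m$, and put $m^*(z)=\overline{m(\bar z)}$. Let $W\subset L^1\cap L^2$ be the Banach space with the norm
\[
\norm f_W=\sum_n\norm f_{L^2(C_n)}.
\]
The set $\calD$ is dense in $W$, and convolution with a finite measure on $\overline X$ is bounded on $W$. We have $q_k[f,g]=\int k\cdot(f*\bar g)$. If $f$ and $g$ are supported in one cube each, then $f*\bar g$ is bounded by $\norm f\norm g$ and is supported in $2^d$ cubes. Hence
\begin{equation}
\abs{q_k[f,g]}\le2^dK\norm f_W\norm g_W,\qquad K=\sup_n\int_{C_n}\abs k.
\label{c1}
\end{equation}

In the discrete and the continuous case respectively, we set
\[
F(z)=\frac1{1-z^2},\quad e_M(z)=z^M;\qquad\qquad F(z)=\frac1z,\quad e_M(z)=e^{-Mz}.
\]
In both cases $F=F^*$, $\Re F>0$ on $\bbU$, and
\begin{equation}
\abs{e_M(x)}\le e^{-M/(2F(x))},\qquad x\in J.
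\label{c2}
\end{equation}
Our approximate identity is
\[
R_\eps(z)=\prod_{j=1}^d\bigl(1+\eps F(z_j)\bigr)^{-N},\qquad\eps>0.
\]
We need three properties of it.
\begin{enumerate}[(R1)]
\item $\abs{R_\eps}\le1$ and $R_\eps\to1$ pointwise as $\eps\to0$. Hence $T_{R_\eps}$ and its adjoint tend to $I$ strongly.
\item The function $(1+\eps F)^{-1}$ equals $1-\eps/(1+\eps-z^2)$ or $1-\eps/(z+\eps)$. Hence $1-R_\eps$ is the transform of a measure whose total variation is bounded uniformly in $\eps$, and whose variation on any bounded set tends to zero as $\eps\to0$.
\item Let $E_\eps$ multiply $\widehat f$ by $\prod_j(1+\eps-z_j^2)^N$ or by $\prod_j(z_j+\eps)^N$. Then $E_\eps\calD\subset\calD$ and $T_{R_\eps}E_\eps=\nabla^N$. Moreover, $E_\eps\calD$ is dense in $W$, and so in $L^2$.
\end{enumerate}
For the last claim, let $f\in\calD$. Then $E_\eps^{-1}f$ decays exponentially. In the continuous case so do all its derivatives, and it vanishes near $\partial X$. Cutting it off at infinity, we get $u_n\in\calD$ with $E_\eps u_n\to f$ in $W$.

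\subsection{Main statement}

\begin{proposition}\label{prp.reg}
Let $k$ be a real kernel with $K=\sup_n\int_{C_n}\abs k<\infty$. Suppose that $q_k[f]\ge-c\norm f^2$ on $\calD$, where $c\ge0$. Then for every $\eps>0$ there is a bounded self-adjoint operator $G$ on $L^2$ such that
\[
q_k[T_{R_\eps}f,g]=\jap{Gf,g},\qquad f,g\in W.
\]
\end{proposition}

For the proof, fix $\delta>0$, write $\abs t=t_1+\dots+t_d$, and put
\[
B[f,g]=q_k[e^{-\delta\abs t}f,e^{-\delta\abs t}g]=\int_Xk(t)e^{-\delta\abs t}(f*\bar g)(t)\dd t.
\]
By \eqref{c1}, this is a bounded Hermitian form on $L^2$. The lower bound on $q_k$ extends to $W$, so
\[
Q[f]:=B[f]+c\norm f^2\ge0,\qquad f\in L^2.
\]
The transform of $f*\bar g$ is $\widehat f\,\widehat g^{\,*}$. Therefore
\begin{equation}
B[T_mf,g]=B[f,T_{m^*}g],\qquad m\in H^\infty(\bbU^d).
\label{c3}
\end{equation}
None of the constants below depends on $\delta$.

\subsection{Only real points matter}

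\begin{lemma}\label{lma.real}
Let $m=m^*$ be a holomorphic function of one of the variables. Suppose that $\abs m\le1$ on $\bbU$ and $\abs m\le\theta\le1$ on $J$. Then
\[
Q[T_mf]\le\theta^2Q[f]+3c\norm f^2,\qquad f\in L^2.
\]
\end{lemma}

\begin{proof}
Put $w=\theta^2-m^2$. We claim that $w=\chi\chi^*$ with $\chi$ holomorphic and $\abs\chi^2\le2$. We may assume $w\not\equiv0$. Since $w=w^*$ and $w\ge0$ on $J$, the non-real zeros of $w$ come in conjugate pairs, and its real zeros have even order. Let $b$ be the Blaschke product formed by one zero from each pair and by the real zeros with half their order. Then $w_0=w/(bb^*)$ has no zeros, is bounded by $2$, and is positive on $J$. Take $\chi=b\sqrt{w_0}$.

By \eqref{c3},
\[
\theta^2B[f]-B[T_mf]=B[T_\chi f]\ge-2c\norm f^2.
\]
Hence $Q[T_mf]\le\theta^2B[f]+3c\norm f^2$, and the lemma follows.
\end{proof}

\subsection{Absorption}
For $s>0$, let
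\[
\psi_s(z)=\prod_{j=1}^de^{-sF(z_j)},\qquad\Lambda(s)=\sup_{\norm f=1}Q[T_{\psi_s}f].
\]

\begin{lemma}\label{lma.abs}
We have $\Lambda(s)\le C(1+s^{-d})$, where $C$ depends only on $K$, $c$ and $d$.
\end{lemma}

\begin{proof}
\emph{Step 1: splitting the function.}
Let $\norm f=1$ and let $M\ge1$ be an integer. Let $f_0$ be the restriction of $f$ to $[0,M)^d$. Split the rest of $f$ according to the first index $j$ with $t_j\ge M$. This gives
\[
f=f_0+\sum_{j=1}^dT_{e_M(z_j)}f_j,\qquad\sum_{j=0}^d\norm{f_j}^2=1.
\]
By \eqref{c1}, $Q[f_0]\le(2^dKM^d+c)\norm{f_0}^2$. Applying Lemma~\ref{lma.real} with $\theta=1$ in each variable, we get
\[
Q[T_{\psi_s}f_0]\le\bigl(2^dKM^d+(3d+1)c\bigr)\norm{f_0}^2.
\]
For $j\ge1$, write
\[
e_M(z_j)\psi_s=m(z_j)\,\psi_{s/2}\prod_{i\ne j}e^{-sF(z_i)/2},\qquad m=e_Me^{-sF/2}.
\]
By \eqref{c2} and the inequality between the arithmetic and geometric means, $\abs m\le e^{-\sqrt{Ms}}$ on $J$. Lemma~\ref{lma.real} now gives
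\[
Q[T_{\psi_s}T_{e_M(z_j)}f_j]\le\bigl(e^{-2\sqrt{Ms}}\Lambda(s/2)+3c\bigr)\norm{f_j}^2.
\]
Since $Q\ge0$, the value of $Q$ on a sum of $d+1$ vectors is at most $d+1$ times the sum of its values. Thus
\[
\Lambda(s)\le C_1M^d+(d+1)e^{-2\sqrt{Ms}}\Lambda(s/2).
\]

\emph{Step 2: iteration.}
Take $M=\lceil a/s\rceil$, where $(d+1)e^{-2\sqrt a}=2^{-d-1}$. Then
\[
\Lambda(s)\le C_2(1+s^{-d})+2^{-d-1}\Lambda(s/2).
\]
The form $Q$ is bounded, so $\sup_s\Lambda(s)<\infty$. Hence the remainder tends to zero when we iterate, and
\[
\Lambda(s)\le C_2\sum_{n=0}^\infty2^{-(d+1)n}(1+2^{nd}s^{-d})\le2C_2(1+s^{-d}).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prp.reg}}
For $\sigma\in(0,\infty)^d$, let $\Psi_\sigma=\prod_je^{-\sigma_jF(z_j)}$, and put $s=\frac12\min_j\sigma_j$. Then $\Psi_{\sigma/2}$ is the product of $\psi_s$ and a function bounded by $1$. By \eqref{c3} and Lemma~\ref{lma.abs},
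\[
\abs{B[T_{\Psi_\sigma}f,f]}=\abs{B[T_{\Psi_{\sigma/2}}f]}\le C\Bigl(1+\sum_j\sigma_j^{-d}\Bigr)\norm f^2.
\]
Since $N=d+1$, we have
\[
R_\eps=\int_{(0,\infty)^d}\Psi_{\eps\sigma}\prod_j\frac{\sigma_j^de^{-\sigma_j}}{d!}\,\dd\sigma.
\]
The same identity holds for the corresponding multiplication operators in the weak sense. The functions $\sigma_j^{-d}$ are integrable against this weight, so $\abs{B[T_{R_\eps}f,f]}\le C_\eps\norm f^2$.

Now let $f\in W$ and $\delta\to0$. By (R2), $T_{R_\eps}f\in W$, and \eqref{c1} gives $\abs{q_k[T_{R_\eps}f,f]}\le C_\eps\norm f^2$. The form $q_k[T_{R_\eps}f,g]$ is Hermitian on $W$, because $R_\eps=R_\eps^*$. So it is the form of a bounded self-adjoint operator. \qed

\section{Proof of Theorem~\ref{thm.1}}\label{sec.d}

For $f\in\calD$ we have $q_{h_{2\tau}}[f]=q_h[S_\tau f]$. So Proposition~\ref{prp.reg} applies to each of the kernels $h_\tau$, $\tau>0$. We write $V=S_\tau T_{R_\eps}$. As $\tau,\eps\to0$, the contractions $V$ tend to $I$ strongly.

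\subsection{Proof of (i)}
Let $G$ be the operator given by Proposition~\ref{prp.reg} for $k=h_\tau$. By (R3), for $g\in\calD$ we have
\begin{equation}
VE_\eps g=S_\tau\nabla^Ng\in\calD_0,\qquad\Gamma_hVE_\eps g=GE_\eps g.
\label{d1}
\end{equation}
Every element of $\calD_0$ has the form $S_\tau\nabla^Ng$ for small $\tau$. Hence $\Gamma_h\calD_0\subset L^2$. Since $E_\eps\calD$ is dense and $V\to I$, the set $\calD_0$ is dense. Thus $A_0=\Gamma_h|_{\calD_0}$ is a symmetric operator.

Let $u\in\Dom A_0^*$. By \eqref{d1}, $\jap{A_0^*u,Vf}=\jap{u,Gf}$ for $f\in E_\eps\calD$, and so for all $f\in L^2$. Taking $f=u$, we see that $\jap{A_0^*u,Vu}$ is real. In the limit $V\to I$ we find that $\jap{A_0^*u,u}$ is real. So $A_0^*$ is symmetric, which proves (i).

\subsection{Proof of (ii)}
The operator $\Gamma_h|_\calD$ is a symmetric extension of $A_0$. Hence its closure and its adjoint both equal $A$.

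\subsection{Proof of (iii)}
The form of $A$ is the closure of $q_h|_{\calD_0}$. So it is enough to approximate each element of $\calD$ by elements of $\calD_0$ in the form norm. Write this element as $S_\tau f$ with $f\in\calD$, and put $k=h_{2\tau}$.

By (R3), $T_{R_\eps}f$ is a limit in $W$ of elements of $\calD_0$. In view of (R1) and \eqref{c1}, it remains to show that $q_k[f-T_{R_\eps}f]\to0$ as $\eps\to0$. Let $\nu_\eps$ be the measure whose transform is $(1-R_\eps)^2$. Then
\[
q_k[f-T_{R_\eps}f]=\int\Phi\,\dd\nu_\eps,\qquad\Phi(t)=\int_Xk(t+s)(f*\bar f)(s)\dd s.
\]
The function $\Phi$ is bounded and tends to zero at infinity. By (R2), the integral tends to zero.

\subsection{Proof of (iv)}
The form $Q_\mu[f]=\int\abs{\widehat f}^2\dd\mu$ is closed on its maximal domain, because convergence in $L^2$ implies pointwise convergence of the transforms. Let $\mathcal Q$ be the closure of $\calD$ in the norm of this form.

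For $g\in W$, Fubini gives $Q_\mu[S_\tau g]=q_{h_{2\tau}}[g]$. Hence $S_\tau W\subset\mathcal Q$ by \eqref{c1}. By Proposition~\ref{prp.reg} with $k=h_{2\tau}$,
\[
Q_\mu[Vg]=q_{h_{2\tau}}[T_{R_\eps}g,T_{R_\eps}g]\le C\norm g^2,\qquad g\in W.
\]
So $V$ maps the whole of $L^2$ into $\mathcal Q$. Finally, if $\widehat f\in L^2(\mu)$, then $Vf\to f$ in the form norm by dominated convergence. \qed

\section{Proof of Theorem~\ref{thm.2}}\label{sec.e}

\subsection{The case $h_1=0$}
We use Nussbaum's theorem \cite{Nu}. It says that a closed symmetric operator $A$ is self-adjoint if the vectors $f\in\bigcap_n\Dom A^n$ with $\sum_n\norm{A^nf}^{-1/n}=\infty$ span a dense set.

Identify $\ell^2$ with $H^2(\bbT^d)$, and let $P$ be the Riesz projection. Then $\Gamma_hg=P(\varphi\widetilde g)$, where $\widetilde g(z)=g(\bar z)$. Let $A$ be the closure of $\Gamma_h|_\calD$. Condition \eqref{b1} forces all the norms $\norm\varphi_p$ to be finite. So by H\"older's inequality, $H^r\subset\Dom A$ for all $r>2$.

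By M.~Riesz's theorem, the norm of $P$ on $L^r(\bbT^d)$ is bounded by some $C_d$ for $2\le r\le4$. Fix $n$ and put $1/r_j=1/4+j/(4n)$, $0\le j\le n$. Then $A$ maps $H^{r_j}$ to $H^{r_{j+1}}$ with norm at most $C_d\norm\varphi_{4n}$. Thus every polynomial $f$ satisfies
\[
\norm{A^nf}_2\le(C_d\norm\varphi_{4n})^n\norm f_4.
\]
The norms $\norm\varphi_p$ increase with $p$, so $\sum_n1/\norm\varphi_{4n}=\infty$. Hence $A$ is self-adjoint.

\subsection{The general case}
Let $V=T_{R_\eps}$. By Proposition~\ref{prp.reg}, $\Gamma_{h_1}V$ is a bounded self-adjoint operator. The operator $\Gamma_{h_2}V$ is Hankel, with a real kernel and with the symbol $\varphi\widetilde R_\eps$. This symbol satisfies \eqref{b1}. Therefore $A_\eps=\Gamma_hV$ is essentially self-adjoint on $\calD$.

Let $u$ be in the maximal domain of $\Gamma_h$ and let $f\in\calD$. Since $Vf\in\ell^1$ and $h,u\in\ell^2$, Fubini gives $\jap{\Gamma_hu,Vf}=\jap{u,A_\eps f}$. Hence $u\in\Dom A_\eps^*$ and $A_\eps^*u=V^*\Gamma_hu$. It follows that $\jap{\Gamma_hu,Vu}$ is real. Letting $\eps\to0$, we see that the maximal operator is symmetric. \qed

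\section{Proof of Theorem~\ref{thm.3}}\label{sec.f}

We may take $d=2$ in part (i), since extending the kernel by zero to $\bbZ_+^d$ only adds a zero summand to the operator. We may also ignore a constant factor in the bound on $\norm\varphi_p$.

\subsection{The kernel}
For $k\ge0$, put
\[
\xi_k=\sup_{p\ge2}\frac{2^{-k/p}}{M_p}.
\]
Then
\begin{equation}
2^{-1/2}\le\xi_k/\xi_{k-1}\le1,\qquad\sum_k\xi_k<\infty.
\label{f1}
\end{equation}
The first property is clear. For the second, group the values $2^i\le p<2^{i+1}$. This gives $\xi_k\le\sum_{i\ge1}2^{-k/2^{i+1}}/M_{2^i}$. Hence $\sum_k\xi_k\le C\sum_i2^i/M_{2^i}$, which is finite by Cauchy's condensation test.

Set $y_k=4^k\xi_k$, so that $2<y_k/y_{k-1}\le4$. For $k\ge1$, define $b_k>0$ by
\[
b_k^2=\frac1{y_k}\Bigl(\frac1{y_{k-1}}-\frac1{y_k}\Bigr);\qquad\text{then }\ b_k\le\frac2{4^k\xi_k}.
\]
Our kernel is
\[
h(n_1,n_2)=\begin{cases}b_k,&n_1+n_2+2=4^k,\quad k\ge1,\\0&\text{otherwise.}\end{cases}
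\]

\subsection{The symbol}
Take $\chi\in C^\infty_{\rm comp}(\bbR)$ with $\chi=1$ on $[0,1]$ and $\int\chi=0$. With $l_k=4^k-2$, put
\[
\varphi_k(z)=\sum_{j\in\bbZ}\chi(j/l_k)z_1^jz_2^{l_k-j},\qquad\varphi=\sum_{k\ge1}b_k\varphi_k.
\]
The Fourier transform of $\chi$ at the point $y$ is bounded by $C\min(\abs y,y^{-2})$. Write $z_1/z_2=e^{i\theta}$ with $\abs\theta\le\pi$. Poisson summation gives
\[
b_k\abs{\varphi_k(z)}\le C\xi_k^{-1}\Bigl(\min\bigl(4^k\abs\theta,(4^k\theta)^{-2}\bigr)+4^{-2k}\Bigr).
\]
Suppose that $\pi4^{-r-1}<\abs\theta\le\pi4^{-r}$, where $r\ge0$. By \eqref{f1}, the sum of these bounds over $k$ is at most
\[
C\xi_r^{-1}\le C2^{r/p}M_p.
\]
The set of such $z$ has measure at most $4^{-r}$. Thus $\norm\varphi_p^p\le2(CM_p)^p$, and the series for $\varphi$ converges in $L^2$. Its Fourier coefficients on $\bbZ_+^2$ are $h(n)$. In particular, $h\in\ell^2$.

\subsection{Reduction to a tree}
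To a sequence $\{a(m)\}_{m\ge1}$ we assign the function
\[
f_a(n)=a(m)/m,\qquad m=n_1+n_2+1.
\]
Each value of $m$ is taken at exactly $m$ points $n$. So $\norm{f_a}^2=\sum_m\abs{a(m)}^2/m$. If this is finite, then the value of $\Gamma_hf_a$ at a point with $n_1+n_2+1=m$ is
\[
(Ha)(m)=\sum_{k\ge1:\ 4^k>m}b_k\,a(4^k-m).
\]
If $Ha$ is finitely supported, then $f_a$ is in the maximal domain and
\begin{equation}
\jap{\Gamma_hf_a,f_{a'}}=\sum_m(Ha)(m)\overline{a'(m)}.
\label{f2}
\end{equation}

Consider the tree whose vertices are the finite sequences $v=(k_1,\dots,k_r)$ of integers with $1\le k_1<\dots<k_r$. Put $r(v)=r$ and $\lev v=k_r$. The root is the empty sequence, of level $0$. The children of $v$ are the sequences $(v,k)$ with $k>\lev v$. Define
\[
m(\emptyset)=1,\qquad m(v,k)=4^k-m(v).
\]
By induction,
\[
\tfrac34\,4^{\lev v}\le m(v)\le4^{\lev v}.
\]
So $m(v)$ determines the level of $v$ and the number assigned to its parent. Hence the map $v\mapsto m(v)$ is injective, and we identify $v$ with $m(v)$.

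The positive numbers of the form $4^k-m(v)$, $k\ge1$, are exactly the parent of $v$ (for $k=\lev v$) and its children (for $k>\lev v$). Thus $H$ preserves the sequences supported on the tree. It acts on them as an adjacency operator, with the weight $b_k$ on the edge from $v$ to $(v,k)$.

\subsection{The flow}
Put $\omega(\emptyset)=1$ and
\[
\omega(v,k)=\omega(v)\,y_{\lev v}\Bigl(\frac1{y_{k-1}}-\frac1{y_k}\Bigr),\qquad u(v)=\sqrt{\omega(v)\,y_{\lev v}}.
\]
The first sum below telescopes, and the second identity follows from the choice of $b_k$:
\begin{equation}
\sum_{k>\lev v}\omega(v,k)=\omega(v),\qquad b_k\,u(v)\,u(v,k)=\omega(v,k).
\label{f3}
\end{equation}
So $\omega(v)$ is the probability that a certain random path from the root passes through $v$. A path meets each level at most once, so $\sum_{\lev v=k}\omega(v)\le1$. Therefore
\begin{equation}
\sum_v\frac{u(v)^2}{m(v)}\le\frac43\sum_k\xi_k<\infty.
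\label{f4}
\end{equation}

For $j\ge1$, let $v_j$ be the child $(j)$ of the root. Put $a_j(v)=i^{r(v)}u(v)$ if $v$ is $v_j$ or one of its descendants, and $a_j=0$ elsewhere. By \eqref{f4}, $f_{a_j}\in\ell^2$. At a strict descendant $v$ of $v_j$, the identities \eqref{f3} give
\[
(Ha_j)(v)=i^{r(v)-1}\frac{\omega(v)}{u(v)}+i^{r(v)+1}\sum_{k>\lev v}\frac{\omega(v,k)}{u(v)}=0.
\]
At $v_j$ the first term is missing, so $(Ha_j)(v_j)=-\omega(v_j)/u(v_j)$. The only other point where $Ha_j\ne0$ is the root, and all the sequences $a_{j'}$ vanish there. So $f_{a_j}$ is in the maximal domain, and by \eqref{f2},
\[
\jap{\Gamma_hf_{a_j},f_{a_{j'}}}=i\,\omega(v_j)\,\delta_{jj'}.
\]
Thus the form $\Im\jap{\Gamma_hf,f}$ is positive definite on an infinite-dimensional subspace of the maximal domain. By von Neumann's formula, one deficiency index is infinite. The two indices are equal, since $h$ is real. This proves (i).

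\subsection{The continuous case}
Let $h$ be a kernel on $\bbZ_+^d$ as constructed above. Take a smooth function $\alpha\ge0$, not identically zero, supported in the cube $\{\abs{t_j-\frac12}<\frac18\}$. Put $\eta=\alpha*\alpha$ and
\[
\kappa(t)=\sum_{n\in\bbZ_+^d}h(n)\eta(t-n),\qquad\beta(t)=\int\eta(t+s)\alpha(s)\dd s.
\]
Then $\kappa$ is real, smooth, bounded and square integrable, and $\beta$ is supported in $(0,1)^d$. For $f\in\ell^2$ and $g=\sum_nf(n)\alpha(\cdot-n)$, we find
\[
\Gamma_\kappa g=\sum_{n\in\bbZ_+^d}(\Gamma_hf)(n)\beta(\cdot-n)\qquad\text{on }(0,\infty)^d.
\]
So if $f$ is in the maximal domain of $\Gamma_h$, then $g$ is in that of $\Gamma_\kappa$, and $\jap{\Gamma_\kappa g,g}=\norm\eta^2\jap{\Gamma_hf,f}$. Now (ii) follows in the same way as (i). \qed

\section{Proof of Theorem~\ref{thm.4}}\label{sec.g}

In this section we identify $f$ with $\widehat f\in H^2(\bbT^\infty)$. For a finitely supported point $x\in[0,1)^\infty$, the reproducing kernel is $k_x(z)=\prod_j(1-x_jz_j)^{-1}$, so that $\jap{f,k_x}=f(x)$. For functions of disjoint sets of variables, the norm of the product is the product of the norms.

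\subsection{The building block}

\begin{lemma}\label{lma.block}
For every $\eps>0$ there are an integer $m$ and finite sets $Y,Y'\subset[0,1)^m$ with the following properties. Write the averages of $k_x$ over $Y$ and over $Y'$ as $1+w$ and $1+w'$. Then
\begin{equation}
w(0)=w'(0)=0,\qquad2\le\norm w\le3,\qquad\norm{w'-101w}\le\eps,
\label{g1}
\end{equation}
and
\begin{equation}
w=\norm w^2\ \text{ on }Y,\qquad w=\jap{w,w'}\ \text{ on }Y',\qquad w'=\norm{w'}^2\ \text{ on }Y'.
\label{g2}
\end{equation}
\end{lemma}

\begin{proof}
Let $u_a(z)=\prod_{j=1}^l(1-az_j)^{-1}-1$, so that $\jap{u_a,u_b}=(1-ab)^{-l}-1$. Take
\[
a=\frac12,\qquad b=\frac12+\frac{3\log101}{2l}.
\]
As $l\to\infty$, we have $\norm{u_a}\to\infty$ and
\[
\frac{\jap{u_a,u_b}}{\norm{u_a}^2}\to101,\qquad\frac{\norm{u_b}^2}{\norm{u_a}^2}\to101^2.
\]
Hence $\norm{u_b-101u_a}/\norm{u_a}\to0$.

Let $L=\lfloor\norm{u_a}^2/4\rfloor$, and take $m=Ll$ variables, split into $L$ blocks of length $l$. Let $Y$ consist of the $L$ points whose coordinates equal $a$ on one block and zero elsewhere. Define $Y'$ in the same way with $b$ in place of $a$. Then $w$ is the average of $L$ mutually orthogonal copies of $u_a$, and $w'$ is the average of the corresponding copies of $u_b$. So
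\[
\norm w^2=\norm{u_a}^2/L,\qquad\norm{w'-101w}^2=\norm{u_b-101u_a}^2/L.
\]
This gives \eqref{g1} for large $l$.

By symmetry, $w$ and $w'$ are constant on $Y$ and on $Y'$. The average of any function $g$ over $Y$ is $\jap{g,1+w}$, and similarly for $Y'$. This gives \eqref{g2}.
\end{proof}

\subsection{The measure}
For $n\ge1$, apply the lemma with $\eps=8^{-n}$, using a new group of variables each time. Denote the resulting objects by $Y_n,Y_n',w_n,w_n'$, and put $e_n=w_n'-101w_n$. Consider the finite sets
\[
Z_n=Y_1'\times\dots\times Y_{n-1}'\times Y_n\times\{0\},\qquad Z_n'=Y_1'\times\dots\times Y_n'\times\{0\}.
\]
The averages of $k_x$ over $Z_n'$ and over $Z_n$ are, respectively,
\[
P_n=\prod_{j=1}^n(1+w_j')\qquad\text{and}\qquad K_n=P_{n-1}(1+w_n),
\]
where $P_0=1$. By \eqref{g1} and \eqref{g2},
\begin{equation}
200^n\le\norm{P_n}\le400^n,\qquad\norm{K_n}\le400^n,\qquad P_n=\norm{P_n}^2\ \text{ on }Z_n'.
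\label{g3}
\end{equation}
Let $\nu_n$ be the uniform probability measure on $Z_n$, and set
\[
\mu=\sum_{n\ge1}10^{-3n}\nu_n.
\]
The generating function of the moments of $\mu$ is $h=\sum_n10^{-3n}K_n$. By \eqref{g3}, this series converges in $H^2$. This proves (i).

\subsection{A function vanishing on the support}
Put $c_0=1$ and
\[
c_n=c_{n-1}\Bigl(1-\frac{\jap{w_n,w_n'}}{\norm{w_n}^2}\Bigr).
\]
By \eqref{g1}, $\abs{c_n}\le101^n$. Define
\[
f=1-\sum_{n\ge1}c_{n-1}\frac{P_{n-1}}{\norm{P_{n-1}}^2}\,\frac{w_n}{\norm{w_n}^2}.
\]
The $n$-th term has norm at most $\frac12(101/200)^{n-1}$. So $f\in H^2$, $\norm f<3$ and $f(0)=1$.

We claim that $f=c_n$ on $Z_n'$ and $f=0$ on $Z_n$. On both sets, the terms with index greater than $n$ vanish. By induction and \eqref{g3}, on both sets we have
\[
f=c_{n-1}\bigl(1-w_n/\norm{w_n}^2\bigr).
\]
The claim now follows from \eqref{g2}. Thus $f=0$ $\mu$-a.e. Moreover, for every multi-index $j$,
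\[
(\Gamma_hf)(j)=\jap{z^jf,h}=\sum_n10^{-3n}\int x^jf(x)\dd\nu_n(x)=0.
\]

\subsection{The function is not in the form domain}
We have $1+w_n'=101(1+w_n)-100+e_n$. Multiplying by $(-100)^{-n}P_{n-1}$, we obtain
\begin{equation}
\frac{P_n}{(-100)^n}-\frac{P_{n-1}}{(-100)^{n-1}}=\frac{101K_n}{(-100)^n}+\frac{P_{n-1}e_n}{(-100)^n}.
\label{g4}
\end{equation}
Put
\[
g=1+\sum_{n\ge1}\frac{P_{n-1}e_n}{(-100)^n}.
\]
By \eqref{g3} and the choice of $\eps$, we have $\norm{g-1}\le1/400$. Hence
\begin{equation}
\abs{\jap{f,g}}\ge1-\tfrac3{400}>0.
\label{g5}
\end{equation}

Let $p$ be a polynomial. It depends on finitely many variables, so $\jap{p,P_n}$ is constant for large $n$. Pair \eqref{g4} with $p$ and sum over $n$. The left hand side telescopes to $-\jap{p,1}$, and we get
\[
\jap{p,g}=-101\sum_{n\ge1}(-100)^{-n}\int p\,\dd\nu_n.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}
\abs{\jap{p,g}}\le101\Bigl(\sum_{n\ge1}10^{-4n}10^{3n}\Bigr)^{1/2}\norm p_{L^2(\mu)}.
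\label{g6}
\end{equation}

Suppose that $f$ is in the domain of the closure of $q_h$. Then there are polynomials $p_j\to f$ in $H^2$ that form a Cauchy sequence in $L^2(\mu)$. They converge to $f$, that is, to zero, at every atom of $\mu$. So $\norm{p_j}_{L^2(\mu)}\to0$, and \eqref{g6} gives $\jap{f,g}=0$. This contradicts \eqref{g5} and proves (ii).

Finally, the domain of the closure of $\Gamma_h|_\calD$ is contained in the form domain. So it does not contain $f$, whereas the maximal domain does. Hence $\Gamma_h|_\calD$ is not essentially self-adjoint. \qed

\end{document}
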